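\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Inequalities among higher-order difference sets, by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kravitz determined when the inequality $|sA-tA|\le|uA-vA|$, or more generally an inequality between two sums of dilates, holds for all finite sets $A\subseteq\Z$. We give a short proof of his theorems, replacing the inductive construction of the earlier proofs by a single formula in an infinite product of cyclic groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higher-order difference sets}
Let $A$ be a nonempty subset of an abelian group. For nonnegative integers $s,t$, write
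\[
sA-tA:=\{a_1+\cdots+a_s-b_1-\cdots-b_t:\ a_i,b_j\in A\},
\]
where an empty sum is $0$. This set cannot get smaller when $s$ or $t$ increases, and its size is unchanged when $s$ and $t$ are swapped. Kravitz~\cite{kra} showed that these two observations account for every comparison between two such sets that is valid throughout the integers.

\begin{theorem}[Kravitz]\label{thm:main}
For nonnegative integers $s,t,u,v$, the following are equivalent:
\begin{enumerate}
\item $|sA-tA|\le|uA-vA|$ for every nonempty finite $A\subseteq\Z$;
\item $\min(s,t)\le\min(u,v)$ and $\max(s,t)\le\max(u,v)$.
\end{enumerate}
\end{theorem}

For example, some finite set has $|A-A|>|1000A|$, and some finite set has $|3A|>|2A-2A|$. The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main} and of its extension to sums of dilates.

\subsection{Sums of dilates}\label{sec:dilates}
For a tuple $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of nonzero integers, put
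\[
\lambda\cdot A:=\{\lambda_1a_1+\cdots+\lambda_\ell a_\ell:\ a_1,\ldots,a_\ell\in A\}.
\]
Write $[m]:=\{1,\ldots,m\}$. Following~\cite{kra}, we say that $\mu=(\mu_1,\ldots,\mu_m)$ \emph{dominates} $\lambda$ if
\[
\Bigl(\sum_{h\in S_1}\mu_h,\ \ldots,\ \sum_{h\in S_\ell}\mu_h\Bigr)=r\lambda
\]
for some pairwise disjoint sets $S_1,\ldots,S_\ell\subseteq[m]$ and some real $r\ne0$. In particular, every tuple dominates the empty tuple.

Domination implies $|\lambda\cdot A|\le|\mu\cdot A|$ for every nonempty finite $A\subseteq\Z$. Indeed, fix $a_0\in A$. Given $a_1,\ldots,a_\ell\in A$, form the element of $\mu\cdot A$ that uses $a_i$ in the positions $h\in S_i$ and $a_0$ in all other positions. It equals $r\sum_i\lambda_ia_i+b$, where $b$ does not depend on $a_1,\ldots,a_\ell$. So $x\mapsto rx+b$ is an injection from $\lambda\cdot A$ into $\mu\cdot A$. The converse is the general theorem of~\cite{kra}.

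\begin{theorem}[Kravitz]\label{thm:dilates}
Let $\lambda,\mu$ be tuples of nonzero integers. If $\mu$ dominates $\lambda$, then $|\lambda\cdot A|\le|\mu\cdot A|$ for every nonempty finite $A\subseteq\Z$. Otherwise, the ratio $|\lambda\cdot A|/|\mu\cdot A|$ is unbounded over such sets $A$.
\end{theorem}

\subsection{Relation to prior work}
Ruzsa~\cite{ruz}, who attributes the main idea to Haight~\cite{hai}, constructed sets $A\subseteq\Z/q\Z$ for which $A-A$ is the whole group while $kA$ has arbitrarily small density. Nathanson~\cite{nat} and Mili\'cevi\'c~\cite{mil} carried the method to other groups and to some polynomial expressions, and Kravitz~\cite{kra} used it to prove the two theorems above. Pebody~\cite{peb} then extended Kravitz's construction to chains of inequalities, and in doing so gave a more streamlined proof of Theorem~\ref{thm:dilates}.

The constructions in \cite{ruz,nat,mil,kra,peb} all build the group in layers, each indexed by configurations of points in the preceding layers. They must then keep track of which points of a configuration have been told apart at each stage. Ruzsa and Kravitz do this by induction on the number of distinct points, which Ruzsa calls the \emph{level}. Pebody iterates an extension lemma $m$ times and applies the pigeonhole principle to the successive projections of an $m$-tuple.

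Our proof has no layers, levels or induction. We work in one infinite product of cyclic groups, with a coordinate for every function of finitely many coordinates. The primes are chosen once, the set is given by one formula, and compactness brings us back to a finite group. To our knowledge this way of proving the theorems is new.

The other ingredients are borrowed, although we prove everything that we use. From Ruzsa's argument we take the idea of splitting each group element into pieces so that every unwanted sum has a zero coordinate. The passage from residues to integers is also in \cite{ruz,kra}. The linear algebra in Step~1 below is Kravitz's \cite[Claim~3.3]{kra}, normalized as in \cite[Lemma~2.1]{peb}. Finally, the device of running through a countable list, one item per digit, is familiar from constructions of Besicovitch sets, such as Sawyer's universal function~\cite{saw}.

\subsection{Open problems}
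Like the theorems themselves, our argument is qualitative. Unlike the inductive proofs, it supplies no explicit bound on the size of the sets, so it does not address Kravitz's question about the best exponent in $|sA-tA|\le|uA-vA|^\alpha$. We also leave aside his question about complex dilates. His questions about sumset races were answered in~\cite{peb}.

\subsection{Organization of the paper}
Section~\ref{sec:mstd} illustrates the method on sets with more sums than differences (MSTD sets). Section~\ref{sec:general} contains the complete proofs of both theorems and does not depend on Section~\ref{sec:mstd}.

\section{An MSTD construction}\label{sec:mstd}

We begin with the special case that serves as the model in~\cite{kra}.

\begin{proposition}\label{prop:mstd}
Given $\varepsilon>0$, one can find $q\ge1$ and $B\subseteq\Z/q\Z$ with $B+B=\Z/q\Z$ and $|B-B|\le\varepsilon q$.
\end{proposition}

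\begin{proof}
Take distinct odd primes $p_1,p_2,\ldots$ with $\sum_n1/p_n\le\varepsilon$, and let $G$ be the compact group $\prod_n\Z/p_n\Z$. Let $f_1,f_2,\ldots$ list all functions $G\to\{0,\frac12,1\}$ that depend on only finitely many coordinates. Put
\[
\varphi(x):=(f_n(x)x_n)_{n\ge1},\qquad K:=\bigcup_{x\in G}\{\varphi(x),\,x-\varphi(x)\}.
\]
Then $K+K=G$, and $K$ is compact because $\varphi$ is continuous.

Let $a,b\in K$ arise from $x,y\in G$ respectively. If $x=y$, choose $n$ with $f_n\equiv\frac12$, so that $a_n=b_n=x_n/2$. If $x\ne y$, then every pair of values in $\{0,1\}$ occurs as $(f_n(x),f_n(y))$ for some $n$, so we can choose $n$ with $a_n=b_n=0$. In both cases $a-b$ has a zero coordinate.

By compactness, there is an $N$ such that every element of $K-K$ has a zero among its first $N$ coordinates. Let $q:=p_1\cdots p_N$, and let $B\subseteq\Z/q\Z$ be the projection of $K$ to these coordinates. Then $B+B=\Z/q\Z$ and $|B-B|\le\sum_{n\le N}q/p_n\le\varepsilon q$.
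\end{proof}

\section{The general setting}\label{sec:general}

Both theorems will follow from the next statement, which is \cite[Proposition~3.1]{kra}.

\begin{proposition}\label{prop:dilates}
Suppose that $\mu=(\mu_1,\ldots,\mu_m)$ does not dominate $\lambda=(\lambda_1,\ldots,\lambda_\ell)$. Given $\varepsilon>0$, one can find $q\ge1$ and $B\subseteq\Z/q\Z$ with
\[
\lambda\cdot B=\Z/q\Z\qquad\text{and}\qquad|\mu\cdot B|\le\varepsilon q.
\]
\end{proposition}

\subsection{Overall strategy}
Any vector $c$ with $\langle c,\lambda\rangle=1$ splits a coordinate $x_n$ of a point $x$ as $\sum_i\lambda_i(c_ix_n)$, and we are free to let $c$ depend on both $n$ and $x$. A $\mu$-sum of the resulting pieces involves finitely many points. For each of these points, non-domination provides a vector $c$ that makes its contribution cancel. So we want every assignment of vectors to finitely many points to be used in some coordinate.

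A finite product of large cyclic groups has too few coordinates for this, which is why the earlier proofs need layers. A countable product has enough, because countably many functions already realize all such assignments.

\subsection{Proof of Proposition~\ref{prop:dilates}}
\begin{proof}
\emph{Step 1: the coefficients.}
Let $\Sigma\subseteq\Z^\ell$ be the finite set of vectors
\[
\Bigl(\sum_{h\in S_1}\mu_h,\ \ldots,\ \sum_{h\in S_\ell}\mu_h\Bigr),
\]
where $S_1,\ldots,S_\ell\subseteq[m]$ are pairwise disjoint and possibly empty. By hypothesis, $\ell\ge1$ and no $\sigma\in\Sigma$ is a nonzero multiple of $\lambda$. Thus $\lambda\notin\Q\sigma$ for each $\sigma\in\Sigma$, so there is a vector $c\in\Q^\ell$ with
\[
\langle c,\lambda\rangle=1\qquad\text{and}\qquad\langle c,\sigma\rangle=0.
\]
Choose one such vector for each $\sigma$, and let $C$ be the finite set of chosen vectors.

\medskip
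\emph{Step 2: the set.}
Take distinct primes $p_1,p_2,\ldots$ with $\sum_n1/p_n\le\varepsilon$, none of which divides a denominator occurring in $C$. The group
\[
G:=\prod_{n\ge1}\Z/p_n\Z
\]
is compact in the product topology. There are only countably many functions $G\to C$ that depend on finitely many coordinates. List them as $f_1,f_2,\ldots$, with repetitions allowed. Since finitely many points of $G$ can be told apart by finitely many coordinates,
\begin{equation}\label{eq:extend}
\text{every function from a finite subset of $G$ to $C$ is the restriction of some $f_n$.}
\end{equation}
Writing $f_n(x)_i$ for the $i$-th entry of the vector $f_n(x)$, define $\varphi_1,\ldots,\varphi_\ell\colon G\to G$ and $K\subseteq G$ by
\[
\varphi_i(x):=\bigl(f_n(x)_i\,x_n\bigr)_{n\ge1},\qquad K:=\varphi_1(G)\cup\cdots\cup\varphi_\ell(G).
\]
Each coordinate of $\varphi_i(x)$ depends on finitely many coordinates of $x$, so $\varphi_i$ is continuous and $K$ is compact. As $\langle f_n(x),\lambda\rangle=1$, we have $\sum_i\lambda_i\varphi_i(x)=x$ for all $x\in G$. Hence $\lambda\cdot K=G$.

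\medskip
\emph{Step 3: every element of $\mu\cdot K$ has a zero coordinate.}
Let $y=\sum_{h=1}^m\mu_h\varphi_{i_h}(x^{(h)})$, and let $Z$ be the set of distinct points among $x^{(1)},\ldots,x^{(m)}$. Collecting equal terms gives
\[
y=\sum_{z\in Z}\sum_{i=1}^\ell\sigma(z)_i\,\varphi_i(z),\qquad\text{where}\quad\sigma(z)_i:=\sum_{h:\ x^{(h)}=z,\ i_h=i}\mu_h.
\]
For fixed $z$, the $\ell$ index sets on the right are disjoint, so $\sigma(z)\in\Sigma$. By Step~1, some vector of $C$ is orthogonal to $\sigma(z)$. By \eqref{eq:extend}, there is therefore a single $n$ such that $\langle f_n(z),\sigma(z)\rangle=0$ for all $z\in Z$. For this $n$,
\[
y_n=\sum_{z\in Z}\langle f_n(z),\sigma(z)\rangle\,z_n=0.
\]

\medskip
\emph{Step 4: passing to a finite group.}
The set $\mu\cdot K$ is a continuous image of $K^m$, so it is compact. By Step~3 it is covered by the open sets $\{y\in G:y_n=0\}$, and hence by those with $n\le N$, for some $N$. Put $q:=p_1\cdots p_N$, let
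\[
\pi\colon G\to\prod_{n\le N}\Z/p_n\Z\cong\Z/q\Z
\]
be the projection, and set $B:=\pi(K)$. Then $\lambda\cdot B=\pi(\lambda\cdot K)=\Z/q\Z$. Every element of $\mu\cdot B=\pi(\mu\cdot K)$ has a zero coordinate, so $|\mu\cdot B|\le\sum_{n\le N}q/p_n\le\varepsilon q$.
\end{proof}

\subsection{Deduction of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:dilates}]
The first assertion was proved in Section~\ref{sec:dilates}. Suppose that $\mu$ does not dominate $\lambda$, and let $\varepsilon>0$. Take $q$ and $B$ from Proposition~\ref{prop:dilates}, and let $A\subseteq\{0,\ldots,q-1\}$ be the set of representatives of $B$. Since $\lambda\cdot A$ meets every residue class modulo $q$, we have $|\lambda\cdot A|\ge q$.

Put $M:=\sum_h|\mu_h|$. The set $\mu\cdot A$ meets at most $\varepsilon q$ residue classes. It lies in an interval of length $Mq$, so it has at most $M+1$ elements in each class. Therefore
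\[
|\mu\cdot A|\le(M+1)\varepsilon q\le(M+1)\varepsilon\,|\lambda\cdot A|.
\]
As $\varepsilon$ is arbitrary, the ratio $|\lambda\cdot A|/|\mu\cdot A|$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda$ have $s$ entries $1$ and $t$ entries $-1$, and let $\mu$ have $u$ entries $1$ and $v$ entries $-1$. By Theorem~\ref{thm:dilates}, condition (1) holds exactly when $\mu$ dominates $\lambda$.

Suppose that it does, with sets $S_i$ and scalar $r$. A set $S_i$ with positive sum contains an index with $\mu_h=1$, and one with negative sum contains an index with $\mu_h=-1$. Since the sets are disjoint, we get $s\le u$ and $t\le v$ if $r>0$, and we get $s\le v$ and $t\le u$ if $r<0$. Conversely, either pair of inequalities gives domination, using singletons and $r=\pm1$. Finally, condition (2) says precisely that one of these two pairs of inequalities holds.
\end{proof}

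\end{document}
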